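\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal Profiles for Second Order Nonlocal Cahn--Hilliard-Type Functionals: Symmetry, Symmetry Breaking, and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the optimal interfaces of the second order nonlocal Cahn--Hilliard functionals of Dal Maso, Fonseca, and Leoni are planar. For radial kernels they are planar in every dimension $n\ge3$. This fails for $n=2$: we construct a smooth, scalar, rotation invariant energy which has bounded nonconstant entire minimizers, none of them one-dimensional. For anisotropic kernels, in every dimension and for every potential, one-dimensional profiles can overestimate the surface energy by an arbitrarily large factor. Finally, we introduce a rearrangement of transition profiles that decreases all quadratic energies with increasing symbol. It gives uniqueness of the optimal profile, for perturbations of every order, when the potential has convex wells.
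\end{abstract}

\section{Introduction}

The van der Waals--Cahn--Hilliard energy \cite{CH}
\begin{equation}\label{MM}
\frac1\varepsilon\int_\Omega W(u)\,dx+\varepsilon\int_\Omega|\nabla u|^2dx,
\end{equation}
where $W$ is a double-well potential with zeros $\pm1$, $\Gamma$-converges to a multiple of the perimeter \cite{MoMo}, \cite{Mo}. The multiple is the least energy of a transition depending on one variable. Alberti and Bellettini \cite{AB1}, \cite{AB2} proved that one-dimensional transitions remain optimal when the gradient term is replaced by a first order nonlocal interaction with a nonnegative kernel, isotropic or not. Their proof uses the order structure of the problem.

This structure is lost for perturbations of higher order, such as those in \cite{FM}, \cite{CDFL}, \cite{CSZ}, \cite{So}. Dal Maso, Fonseca, and Leoni \cite{DFL} considered the functionals
\begin{equation}\label{F}
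\frac1\varepsilon\int_\Omega W(u)\,dx+\varepsilon\int_\Omega\int_\Omega\varepsilon^{-n}J\Big(\frac{x-y}{\varepsilon}\Big)|\nabla u(x)-\nabla u(y)|^2dxdy
\end{equation}
on a bounded Lipschitz set $\Omega\subset\R^n$, $n\ge2$. For admissible $W$ and $J$ (see Section \ref{sec:prel}) they proved $\Gamma$-convergence in $L^2(\Omega)$ to $\int_{S_u}\psi(\nu_u)\,d\mathcal H^{n-1}$, $u\in BV(\Omega;\{-1,1\})$, where $\psi$ is given by an $n$-dimensional cell problem.

To describe it, fix $\nu\in\mathbb S^{n-1}$ and use orthonormal coordinates $x=(x',x_n)$ with $x_n=x\cdot\nu$. For $T>0$ let $C_T:=(0,T)^{n-1}\times\R$, and let $X_T$ be the set of functions $u$, $T$-periodic in $x_1,\dots,x_{n-1}$, such that $u-\sgn x_n\in L^2(C_T)$. Set
\begin{equation}\label{ET}
\begin{gathered}
e(u)(x):=W(u(x))+\int_{\R^n}J(z)|\nabla u(x+z)-\nabla u(x)|^2dz,\\
E_T(u):=T^{1-n}\int_{C_T}e(u)\,dx,
\end{gathered}
\end{equation}
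with $E_T(u):=+\infty$ if $\nabla u\notin L^2(C_T)$. After the rescaling $T=1/\varepsilon$, and since a period may be replaced by any of its multiples, the formula of \cite{DFL} reads
\begin{equation}\label{psi}
\psi(\nu)=\inf\{E_T(u):\ T>0,\ u\in X_T,\ u=\sgn x_n\text{ for large }|x_n|\}.
\end{equation}
We denote by $\sigma(\nu)$ the same infimum taken over functions of $x_n$ alone, so that $\psi\le\sigma$.

The analysis in \cite{DFL} leaves open whether $\psi=\sigma$ and what the optimal profiles are. Recently Braides and Picerni \cite{BP} treated Gagliardo seminorms of any order. By a Fourier argument they bounded $\psi$ between explicit multiples of the one-dimensional energy, and for the Euclidean seminorm they proved that optimal profiles are one-dimensional. In this paper we address general kernels. Our first result combines their argument with a monotonicity property of radial kernels.

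\begin{theorem}[Symmetry]\label{thm:sym}
Let $W$ and $J$ be admissible, with $J$ radial. Assume that $n\ge3$, or that $n=2$ and $J$ is radially nonincreasing. Then $\psi=\sigma$. Moreover, $E_T(u)\ge\sigma$ for all $T>0$ and $u\in X_T$, and equality implies that $u$ depends only on $x_n$.
\end{theorem}

The distinction between the two cases is not technical. The plane is the only space in which a rotation invariant functional (\ref{F}) can prefer interfaces that are not flat. When $J$ has compact support, we call $u\in H^1_{\rm loc}(\R^n)$ an \emph{entire minimizer} if $\int(e(u+\varphi)-e(u))\,dx\ge0$ for all $\varphi\in H^1(\R^n)$ with compact support.

\begin{theorem}[Symmetry breaking in the plane]\label{thm:plane}
Let $n=2$. There exist an admissible radial kernel $J\in C_c^\infty(\R^2)$ and an admissible even potential $W\in C^\infty(\R)$, with $W''(\pm1)>0$, such that:
\begin{enumerate}
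\item[(i)] $\psi(\nu)<\sigma(\nu)$ for every $\nu\in\mathbb S^1$;
\item[(ii)] there are bounded entire minimizers other than $\pm1$, and none of them is of the form $v(x\cdot\nu)$.
\end{enumerate}
\end{theorem}

For (\ref{MM}), bounded entire minimizers are one-dimensional when $n\le7$, by Savin's theorem \cite{Sa}. Part (ii) shows that this form of De Giorgi's conjecture is false for (\ref{F}) already in the plane, although the energy is scalar, isotropic, and has a nonnegative kernel. Optimal profiles that are not one-dimensional were known for vectorial problems with a gradient constraint \cite{CFL}. The mechanism here is different. The interface splits into two layers, and these lower their interaction by undulating together.

For anisotropic kernels one might hope that $\psi$ is the convex envelope of the one-homogeneous extension of $\sigma$, or at least comparable to it uniformly in $J$. This is false for every potential, including $(1-s^2)^2$.

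\begin{theorem}[Anisotropic symmetry breaking]\label{thm:aniso}
Let $n\ge2$ and let $W$ be admissible. There is $c_0>0$ such that for every $\delta>0$ there exists an admissible kernel $J\in C_c^\infty(\R^n)$ with
\[
\sigma(\nu)\ge c_0\quad\text{for every }\nu\in\mathbb S^{n-1},\qquad\text{and}\qquad\psi(e_n)\le\delta.
\]
\end{theorem}

We then turn to uniqueness. The usual rearrangement inequalities fail for higher order energies \cite{AJ}. The Fourier rearrangement of Lenzmann and Sok \cite{LS} applies to any order, but it is designed for focusing power nonlinearities. We construct a rearrangement adapted to phase transitions (Theorem \ref{thm:rearr}).

We say that $W$ has \emph{convex wells} if, for some $c\in(-1,1)$, it is strictly convex on $(-\infty,c]$ and on $[c,+\infty)$. Such potentials arise when each phase has its own convex free energy and $W$ is the smaller of the two (cf.\ \cite{Ko}). No symmetry of $W$ is required. We allow any perturbation with radial Fourier symbol $\mu(|\xi|)$, where
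\begin{equation}\label{mu}
\begin{gathered}
\mu:[0,+\infty)\to[0,+\infty)\text{ is continuous and strictly increasing},\\
\int_0^1\frac{\mu(t)}{t^2}\,dt+\int_1^\infty\frac{dt}{\mu(t)}<+\infty.
\end{gathered}
\end{equation}
The corresponding cell energy $E^\mu_T$ is defined in (\ref{Emu}). This class contains all the kernels of Theorem \ref{thm:sym} and the $H^s$ seminorms of every order $s>1/2$.

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $W$ be admissible with convex wells, and let $\mu$ satisfy (\ref{mu}). There is a continuous function $\bar v:\R\to\R$ such that, for every $n$ and $T$, the minimizers of $E_T^\mu$ in $X_T$ are exactly the functions $\bar v(x_n+b)$, $b\in\R$. It satisfies $\bar v\le c$ on $(-\infty,0)$ and $\bar v\ge c$ on $(0,+\infty)$, and it is odd if $W$ is even. For $W(s)=(|s|-1)^2$,
\begin{equation}\label{explicit}
\bar v(x)=\frac2\pi\int_0^\infty\frac{\sin(xt)}{t(1+\mu(t))}\,dt,\qquad
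\min_{X_T}E^\mu_T=\frac4\pi\int_0^\infty\frac{\mu(t)}{t^2(1+\mu(t))}\,dt.
\end{equation}
\end{theorem}

We point out two limitations. A potential with convex wells has a corner at $c$, so Theorem \ref{thm:uniq} does not cover $(1-s^2)^2$. The potential in Theorem \ref{thm:plane} is small near $0$, and we do not know whether it can be replaced by the quartic one.

Section \ref{sec:prel} collects the hypotheses and the Fourier form of the energy. Theorems \ref{thm:sym}, \ref{thm:plane}, and \ref{thm:aniso} are proved in Sections \ref{sec:sym}, \ref{sec:plane}, and \ref{sec:aniso}. The rearrangement is constructed in Section \ref{sec:rearr} and applied in Section \ref{sec:uniq}.

\section{Preliminaries}\label{sec:prel}

We use the hypotheses of \cite{DFL}. A continuous potential $W:\R\to[0,+\infty)$ is \emph{admissible} if it vanishes exactly at $\pm1$, if
\begin{equation}\label{W2}
(|s|-1)^2\le c_WW(s)\quad\text{for all }s\in\R,
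\end{equation}
and if, for some $a_W\in(0,1)$, it increases on $[1,+\infty)$ and $[-1,-1+a_W]$ and decreases on $(-\infty,-1]$ and $[1-a_W,1]$.

An even measurable kernel $J\ge0$ is \emph{admissible} if $\int J(z)\min\{|z|,|z|^2\}\,dz<+\infty$ and there are $\gamma_J,\delta_J,c_J>0$ such that, for every unit vector $\nu$, the integral of $(J(t\nu)|t|^{n-1})^{-1}$ over some subinterval of $[-\gamma_J,\gamma_J]$ of length $\delta_J$ is at most $c_J$. The last condition holds when $J$ is bounded below by a positive constant on an annulus centered at $0$.

We write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $X:=\sgn+L^2(\R)$. For $v\in X$ we denote by $\hat v$ the function $2/(i\xi)+(v-\sgn)^\wedge(\xi)$, $\xi\ne0$. For $u\in X_T$ we write $u=\sum_\eta u_\eta(x_n)e^{i\eta\cdot x'}$, where $\eta\in(2\pi/T)\mathbb Z^{n-1}$. Then $u_0\in X$ and $u_\eta\in L^2(\R)$ for $\eta\neq0$. Define
\begin{equation}\label{symbol}
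g(\xi):=\int_{\R^n}J(z)|e^{iz\cdot\xi}-1|^2dz,\qquad m(\xi):=|\xi|^2g(\xi).
\end{equation}
The function $g$ is continuous, $\sqrt g$ is subadditive, and $g(\xi)\le C(1+|\xi|^2)$. The Riemann--Lebesgue lemma, applied to a nonzero integrable truncation of $J$, gives $\liminf_{|\xi|\to\infty}g(\xi)>0$. By Plancherel's theorem,
\begin{equation}\label{fourier}
E_T(u)=T^{1-n}\int_{C_T}W(u)\,dx+\frac1{2\pi}\sum_\eta\int_\R m(\eta,\xi)|\hat u_\eta(\xi)|^2d\xi.
\end{equation}
This holds for all $u\in X_T$, because finiteness of the right-hand side implies $\nabla u\in L^2(C_T)$. Accordingly, for $\mu$ as in (\ref{mu}) we set
\begin{equation}\label{Emu}
E_T^\mu(u):=T^{1-n}\int_{C_T}W(u)\,dx+\frac1{2\pi}\sum_\eta\int_\R\mu(|(\eta,\xi)|)|\hat u_\eta(\xi)|^2d\xi.
\end{equation}
If $u=v(x_n)$ with $v\in X$, these quantities do not depend on $T$, and we denote them by $E(v)$ and $E^\mu(v)$.

\begin{lemma}\label{lem:density}
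If $W$ and $J$ are admissible, then $\sigma(\nu)=\inf_XE$.
\end{lemma}

\begin{proof}
Let $v\in X$ with $E(v)<+\infty$. Let $\chi$ be smooth and equal to $\sgn$ outside $[-1,1]$, and let $\zeta\in C_c^\infty(\R;[0,1])$ be equal to $1$ on $[-1,1]$. Set $\varphi:=v-\chi$ and $v_L:=\chi+\zeta(\cdot/L)\varphi$.

We have $\int\lambda|\hat\varphi|^2<+\infty$ for the weight $\lambda(\xi):=(1+\xi^2)(1+g(\xi\nu))$, which satisfies $\lambda(\xi+\xi')\le C\lambda(\xi)(1+|\xi'|)^4$. By Young's inequality, multiplication by $\zeta(\cdot/L)$ is bounded in this weighted norm, uniformly for $L\ge1$. By density of the Schwartz functions it converges strongly to the identity. Hence the nonlocal energy of $v_L$ tends to that of $v$.

Since $\varphi\in H^1(\R)$, we have $v\to\pm1$ at $\pm\infty$. The monotonicity of $W$ near its wells then gives $W(v_L)\le W(v)$ for large $L$. Thus $\sigma(\nu)\le E(v)$. The opposite inequality is trivial.
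\end{proof}

\section{Symmetry for radial kernels}\label{sec:sym}

In this section we prove Theorem \ref{thm:sym}. The comparison of symbols in the first lemma is the argument of \cite[Proposition 5.5]{BP}.

\begin{lemma}\label{lem:slice}
If $\mu$ satisfies (\ref{mu}), then $E^\mu_T(u)\ge\inf_XE^\mu$ for every $u\in X_T$. If the two sides are equal and finite, then $u$ depends only on $x_n$.
\end{lemma}

\begin{proof}
By Parseval's identity in $x'$,
\begin{align*}
E_T^\mu(u)={}&T^{1-n}\int_{(0,T)^{n-1}}E^\mu(u(x',\cdot))\,dx'\\
&+\frac1{2\pi}\sum_{\eta\ne0}\int_\R\big(\mu(|(\eta,\xi)|)-\mu(|\xi|)\big)|\hat u_\eta(\xi)|^2d\xi.
\end{align*}
The last sum is positive unless $u_\eta=0$ for all $\eta\ne0$.
\end{proof}

\begin{lemma}\label{lem:monotone}
Under the assumptions of Theorem \ref{thm:sym}, we have $m(\xi)=\mu(|\xi|)$ for a function $\mu$ satisfying (\ref{mu}).
\end{lemma}

\begin{proof}
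In view of the properties of $g$, only strict monotonicity has to be proved. Let $n\ge3$ and $r(z):=|(z_1,z_2,z_3)|$. Averaging over the rotations of the first three variables, we get
\[
\mu(t)=2t^2\int J(z)(1-\cos tz_1)\,dz=2\int J(z)\frac{f(r(z)t)}{r(z)^2}\,dz,
\]
where $f(s):=s^2-s\sin s$. For $s>0$ we have $f'(s)=(s-\sin s)+s(1-\cos s)>0$.

If $n=2$, a change of variables gives $\mu(t)=2\int J(z/t)(1-\cos z_1)\,dz$, which is nondecreasing when $J$ is radially nonincreasing. If $\mu(t_1)=\mu(t_2)$ with $0<t_1<t_2$, then $J$ is a.e.\ invariant under a nontrivial dilation. Being monotone, it is then constant, and so it is not admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
By (\ref{fourier}) and Lemma \ref{lem:monotone} we have $E_T=E_T^\mu$. The conclusion follows from Lemmas \ref{lem:density} and \ref{lem:slice}.
\end{proof}

\section{Symmetry breaking in dimension two}\label{sec:plane}

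In this section we prove Theorem \ref{thm:plane}. The kernel will be concentrated near a circle of large radius $R$, and the transition will consist of two thin layers, from $-1$ to $0$ and from $0$ to $1$, at distance close to $R$. Their interaction is of order $R^{-1/2}$. An undulation of amplitude $1$ and wavelength $\sqrt R$ changes this interaction at leading order, while it increases the length of the layers only by a fraction $O(1/R)$.

The first lemma shows that the leading order interaction need not be maximized by straight lines.

\begin{lemma}\label{lem:reduced}
There exist $\rho\in C_c^\infty(\R)$, with $\rho\ge0$, $\int\rho=1$, and support in $[-\frac54,\frac14]$, and two smooth functions $h_1,h_2$ with a common period $P$, such that the functions
\begin{align*}
k(d)&:=\int_\R\rho(d+t^2/2)\,dt,\\
K(d)&:=\frac1P\int_0^P\!\!\int_\R\rho\big(d+h_2(y+t)-h_1(y)+t^2/2\big)\,dtdy
\end{align*}
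satisfy $K(0)>k_*:=\max k$.
\end{lemma}

\begin{proof}
Let $\rho_0(s):=\frac12|s|^{-1/2}$ for $-1<s<0$, and $\rho_0:=0$ elsewhere. The integral $\int\rho_0(d+t^2/2)\,dt$ vanishes for $d\ge0$. For $d<0$ it is at most
\[
\frac12\int_{\{t^2<2|d|\}}(|d|-t^2/2)^{-1/2}dt=\frac\pi{\sqrt2},
\]
with equality if $-1<d<0$. Let $\rho$ be the convolution of $\rho_0$ with a nonnegative mollifier supported in $(-\frac14,\frac14)$. Then $k_*=\pi/\sqrt2$ and $k=k_*$ on $[-\frac34,-\frac14]$. Set
\[
\Lambda(\kappa):=\int_\R\rho''(-\tfrac12+t^2/2)\cos(\kappa t)\,dt,
\]
so that $\Lambda(0)=k''(-\frac12)=0$. Since $\rho(-\frac12)>0$ and $\rho$ has compact support, the even function $t\mapsto\rho''(-\frac12+t^2/2)$ is not identically zero. Hence $\Lambda(\kappa)\ne0$ for some $\kappa>0$.

Take $h_1(y):=\alpha\cos\kappa y$ and $h_2(y):=-\frac12\pm\alpha\cos\kappa y$. As a function of $y$, the difference $\pm\cos\kappa(y+t)-\cos\kappa y$ has mean zero and mean square $1\mp\cos\kappa t$. Taylor's formula gives
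\[
K(0)=k_*\mp\tfrac12\alpha^2\Lambda(\kappa)+O(\alpha^3).
\]
It remains to choose the sign appropriately and $\alpha>0$ small.
\end{proof}

We fix $\rho$, $h_1$, and $h_2$. In the next two lemmas the constants $C$ depend only on these functions. For $R\ge3$ and $0<w\le1$ we set
\begin{equation}\label{example}
p(z):=\frac1{2\pi R}\,\rho\Big(\frac{|z|^2-R^2}{2R}\Big),\qquad J:=\frac w2\,p,\qquad\gamma:=\frac1{2\pi\sqrt R}.
\end{equation}
Then $\int_{\R^2}p=1$ and $J$ is admissible. We first work with the three-well potential $W_0/w$, where $W_0(s):=\dist(s,\{-1,0,1\})^2$. The corresponding energy (\ref{ET}) is $A-wB$, with
\[
A(u):=\frac1T\int_{C_T}\Big(\frac{W_0(u)}w+w|\nabla u|^2\Big)dx,\qquad
B(u):=\frac1T\int_{C_T}\nabla u\cdot(p*\nabla u)\,dx.
\]

\begin{lemma}[Lower bound for planar profiles]\label{lem:lower}
For all sufficiently large $R$, all $w\in(0,1]$, and all $v\in H^1_{\rm loc}(\R)$ equal to $\sgn$ outside a compact set,
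\[
A(v)-wB(v)\ge1-w\gamma\big(2k_*+C\sqrt w+CR^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
We have $B(v)=\langle v',p_1*v'\rangle$, where
\[
p_1(x):=\int_\R p(y,x)\,dy=\gamma\,k\Big(\frac{x^2-R^2}{2R}\Big).
\]
The function $k$ is smooth and vanishes for $d\ge\frac14$. For $d<-2$ it equals $\sqrt2\int\rho(s)(s-d)^{-1/2}ds$, so that $|k^{(i)}(d)|\le C(1+|d|)^{-1/2-i}$ for $i=0,1,2$. Since $p_1$ is supported in $[-2R,2R]$, it follows that
\begin{equation}\label{p1}
0\le p_1\le\gamma k_*,\qquad p_1(0)\le C\gamma R^{-1/2},\qquad\|p_1'\|_1+\|p_1''\|_1\le C\gamma.
\end{equation}

Let $I_{-1}:=(-\infty,-\frac34]$, $I_0:=[-\frac14,\frac14]$, and $I_1:=[\frac34,+\infty)$. Let $S(x)$ be the index of the last of these intervals visited by $v$ on $(-\infty,x]$. Then $S$ is a step function with an even number $N\ge2$ of jumps, each of size $\pm1$. Each jump is preceded by a crossing of one of the gaps between the intervals. From $A(v)\ge2\int\sqrt{W_0(v)}\,|v'|\,dx$ we obtain
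\begin{equation}\label{AN}
A(v)\ge1\qquad\text{and}\qquad A(v)\ge\tfrac38N.
\end{equation}
The remainder $r:=v-S$ satisfies $r^2\le9W_0(v)$, hence $\|r\|_2^2\le9wA(v)$. Since $|S|\le1$,
\[
\|p_1'*S'\|_2^2\le\|p_1'*S'\|_1\|p_1''*S\|_\infty\le C\gamma^2N.
\]
Therefore
\begin{align}
B(v)&=\langle S',p_1*S'\rangle-2\langle r,p_1'*S'\rangle-\langle r,p_1''*r\rangle\nonumber\\
&\le\langle S',p_1*S'\rangle+C\gamma\sqrt w\,A(v).\label{Bv}
\end{align}

\noindent\textbf{Case 1: $N\ge4$.} We have $\langle S',p_1*S'\rangle\le N\|p_1'*S\|_\infty\le C\gamma A(v)$. By (\ref{AN}) and (\ref{Bv}), $A(v)-wB(v)\ge\frac32(1-C\gamma)\ge1$ for large $R$.

\noindent\textbf{Case 2: $N=2$.} Now $S'$ is the sum of two unit Dirac masses, and so $\langle S',p_1*S'\rangle\le2p_1(0)+2\gamma k_*$. Hence
\[
A(v)-wB(v)\ge(1-C\gamma w^{3/2})A(v)-2w(p_1(0)+\gamma k_*),
\]
and we conclude by (\ref{p1}) and (\ref{AN}).
\end{proof}

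\begin{lemma}[Upper bound for corrugated profiles]\label{lem:upper}
Fix $w\in(0,1]$. For large $R$ and $T=P\sqrt R$ there is a Lipschitz function $u_R\in X_T$, equal to $\sgn x_2$ for $|x_2|\ge2R$, such that
\[
A(u_R)-wB(u_R)\le1-w\gamma\,(2K_w-o(1))\quad\text{as }R\to+\infty,
\]
where $K_w$ does not depend on $R$ and $\liminf_{w\to0}K_w\ge K(0)$.
\end{lemma}

\begin{proof}
Let $\phi(t):=\frac12\int_{-\infty}^te^{-|s|}ds$. Then $W_0(\phi)=(\phi')^2$ and $\int(W_0(\phi)+(\phi')^2)=\frac12$. Let $\phi_R$ be the continuous function equal to $\phi$ on $[-\sqrt R,\sqrt R]$, affine on the two adjacent unit intervals, and equal to $0$ and to $1$ beyond them. Define
\begin{gather*}
u^1(x):=\phi_R\Big(\frac{x_2-h_1(x_1/\sqrt R)}w\Big),\qquad
u^2(x):=\phi_R\Big(\frac{x_2-R-h_2(x_1/\sqrt R)}w\Big),
\end{gather*}
and $u_R:=u^1+u^2-1$. For large $R$ the two layers are disjoint and have slopes $O(R^{-1/2})$. Hence $A(u_R)\le1+C/R=1+o(\gamma)$.

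For $i,j\in\{1,2\}$ and a.e.\ $x,\tilde x$ we have
\[
\nabla u^i(x)\cdot\nabla u^j(\tilde x)\ge(1-C/R)\,\partial_2u^i(x)\,\partial_2u^j(\tilde x)\ge0.
\]
In $B(u_R)$ we discard the terms with $i=j$. The other two terms are equal, and we compute them with the substitution
\[
x=(\sqrt R\,y,\ h_1(y)+wa),\qquad\tilde x=(\sqrt R\,(y+t),\ R+h_2(y+t)+wb).
\]
Writing $d:=h_2(y+t)-h_1(y)+w(b-a)$, we get
\[
B(u_R)\ge\Big(1-\frac CR\Big)\frac{2\gamma}P\int_0^P\!\!\int_{\R^3}\phi_R'(a)\phi_R'(b)\,\rho\Big(d+\frac{t^2}2+\frac{d^2}{2R}\Big)\,da\,db\,dt\,dy.
\]
By Fatou's lemma, $\liminf_{R\to\infty}B(u_R)/\gamma\ge2K_w$, where
\[
K_w:=\int_{\R^2}\phi'(a)\phi'(b)K(w(b-a))\,dadb.
\]
Since $K$ is bounded and continuous, $K_w\to K(0)$ as $w\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
\textbf{Step 1: proof of (i).} Since $K(0)>k_*$, we can fix $w$ such that $2K_w>2k_*+C\sqrt w$, with $C$ as in Lemma \ref{lem:lower}. By Lemmas \ref{lem:lower} and \ref{lem:upper}, we can then fix $R$ such that $(A-wB)(u_R)$ is strictly less than the infimum of $A-wB$ over planar profiles.

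For $\tau>0$ choose an even $W\in C^\infty(\R)$, positive on $(-1,1)$, such that
\[
W_0/w\le W\le W_0/w+\tau\quad\text{on }\R,\qquad W(s)=W_0(s)/w\quad\text{for }|s|\ge\tfrac34.
\]
This potential is admissible. Replacing $W_0/w$ by $W$ does not decrease any energy, and it increases that of $u_R$ by at most $4R\tau$. For small $\tau$ we obtain $\psi(e_2)\le E_T(u_R)<\sigma(e_2)$, and (i) follows by rotation invariance.

\textbf{Step 2: regularity.} Here $m(\xi)=w|\xi|^2(1-\hat p(\xi))$, and the Euler--Lagrange equation can be written as
\[
(m(D)+1/w)u=f(u),\qquad f(s):=s/w-W'(s)/2.
\]
The function $f$ is smooth, and constant on each of the half-lines $\pm s\ge\frac34$. The multiplier $\hat G:=(m+1/w)^{-1}$ differs from $(w|\xi|^2+1/w)^{-1}$ by a Schwartz function, hence $G\in W^{1,1}(\R^2)$. Every tempered solution in $H^1_{\rm loc}(\R^2)$ satisfies $u=G*f(u)$. By induction, it is bounded together with all its derivatives, by constants depending only on $W$, $J$, and the order of the derivative.

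\textbf{Step 3: minimizers are not one-dimensional.} Assume that, after a rotation, $u=v(x_2)$ is a bounded entire minimizer other than $\pm1$. Let $Q:=[-L,L]\times[-\ell,\ell]$, with $L,\ell\geq1$, and let $\zeta:=(1-\dist(\cdot,Q))^+$. Let $\Sigma$ be the $(2R+1)$-neighborhood of $\partial Q$. For every bounded Lipschitz function $q$, minimality gives
\begin{equation}\label{glue}
\int_Qe(u)\,dx\le\int_Qe(q)\,dx+\int_\Sigma e(u+\zeta(q-u))\,dx,
\end{equation}
and the last integrand is bounded independently of $L$ and $\ell$.

Take $q=1$, divide by $2L$, and let first $L$ and then $\ell$ tend to infinity. This shows that $E(v):=\int_\R e(u)\,dx_2$ is finite. It is also positive. By Step 2, at each end of the line $v$ tends to one of the wells and $v'$ tends to $0$.

If the two limits agree, let $q$ be their common value. Otherwise we may assume that $v(\pm\infty)=\pm1$. Then $v\in X$ by (\ref{W2}), and $v'\in L^2(\R)$ because $u=G*f(u)$ and $(f(v))'$ has compact support. Thus $E(v)\ge\sigma$ by Lemma \ref{lem:density}, and we take $q:=u_R$.

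In both cases $E_T(q)<E(v)$, and near the horizontal sides of $Q$ the last integrand in (\ref{glue}) tends to $0$ uniformly as $\ell\to+\infty$. The same passage to the limit now yields $E(v)\le E_T(q)$, a contradiction.

\textbf{Step 4: existence.} For $L>0$ minimize $\int_{(0,L)^2}e(u)\,dx$ among all $u\in H^1_{\rm loc}(\R^2)$ with $u(x+Le_1)=u(x)$ and $u(x+Le_2)=-u(x)$. Note that $e(u)$ is periodic, since $W$ is even. A minimizer $U_L$ exists by the direct method, because (\ref{W2}) and the growth of $m$ give coercivity in $H^1$.

The function $U_L$ solves the Euler--Lagrange equation in $\R^2$, and it vanishes at some point, which we translate to the origin. By Step 2, along a sequence $L\to+\infty$ we have $U_L\to U$ in $C^1_{\rm loc}$, with $U$ bounded and $U(0)=0$. Let $\varphi\in H^1(\R^2)$ have compact support. For large $L$ we can extend it according to the two periodicity conditions, which gives $\int(e(U_L+\varphi)-e(U_L))\,dx\ge0$. In the limit we find that $U$ is an entire minimizer.
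\end{proof}

\section{Symmetry breaking for anisotropic kernels}\label{sec:aniso}

In this section we prove Theorem \ref{thm:aniso}. The kernel will be concentrated near $N$ pairs of points $\pm a_j$ of very different sizes. A hyperplane can be nearly invariant under at most $n-1$ of the translations $a_j$, whereas a staircase with $N$ scales can be nearly invariant under all of them.

\begin{lemma}\label{lem:shift}
There is $c_0>0$, depending only on $W$, such that
\[
\int_\R W(v)\,dt+\int_\R|v'(t+d)-v'(t)|^2dt\ge2c_0
\]
whenever $|d|\ge1$ and $v\in H^1_{\rm loc}(\R)$ is equal to $\sgn$ outside a compact set.
\end{lemma}

\begin{proof}
We may assume that $d\ge1$. Let $m_0:=\min\{W(s):||s|-1|\ge\frac18\}>0$. If the set $\{|v|<\frac12\}$ has measure at least $1$, the first integral is at least $m_0$.

Otherwise some progression $t+d\mathbb Z$ avoids this set, and so the compactly supported function $f:=v(\cdot+d)-v$ takes a value at least $1$. Hence there is an interval $I$ on which $\frac14\le f\le\frac34$ and at whose endpoints $f$ equals $\frac14$ and $\frac34$. For $t\in I$, one of the numbers $v(t)$, $v(t+d)$ is at distance at least $\frac18$ from $\{-1,1\}$. The left-hand side is therefore at least
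\[
\frac{m_0|I|}2+\frac1{4|I|}\ge\sqrt{m_0/2},
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aniso}]
\textbf{Step 1: the kernel.} Fix an integer $N\ge2n$. For $\ell>0$ set $\ell_j:=\ell N^{2j}$, and for $j=1,\dots,N$ define
\[
s_j:=(N-j+1)N^{-3},\qquad a_j:=\ell_j\,(1,s_j^2,s_j^3,\dots,s_j^{n-1},s_j),
\]
where $a_j=\ell_j(1,s_j)$ if $n=2$. Any $n$ of these vectors are linearly independent, by Vandermonde's formula. We can thus fix $\ell$ so large that every $\nu\in\mathbb S^{n-1}$ satisfies $|\nu\cdot a_j|\ge2$ for all but at most $n-1$ indices $j$.

Let $\theta_r$ be the standard radial mollifier, positive exactly on $B_r(0)$. For $0<r<1$ the kernel
\[
J(z):=\frac1{2N}\sum_{j=1}^N\big(\theta_r(z-a_j)+\theta_r(z+a_j)\big)+r\,\theta_1(z)
\]
is admissible. Its first term is a probability density which, for every $\nu$, gives mass at least $\frac12$ to $\{|z\cdot\nu|\ge1\}$. Averaging Lemma \ref{lem:shift}, with $d=z\cdot\nu$, against this density gives $\sigma(\nu)\ge c_0$.

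\textbf{Step 2: the staircase.} For $i=1,\dots,N$ let $H_i$ be a continuous function of period $\ell_{i+1}=N^2\ell_i$ which has slope $N^{-3}$ on an interval of length $(N^2-1)\ell_i$, and slope $-(N^2-1)N^{-3}$ on the remaining interval of length $\ell_i$. Then $H:=\sum_iH_i$ has period $T:=\ell_{N+1}$, and $|H'|\le1$.

Fix $j$. If $i<j$, then $\ell_j$ is a period of $H_i$. If $i\ge j$, the points $t$ and $t+\ell_j$ lie in the same ascending interval of $H_i$, except for $t$ in a periodic set of density at most $2N^{-2}$. Hence, outside a $T$-periodic set of density at most $2/N$,
\begin{equation}\label{invariance}
H(t+\ell_j)=H(t)+s_j\ell_j,\qquad H'(t+\ell_j)=H'(t).
\end{equation}

Let $\phi(t):=\max\{-1,\min\{t,1\}\}$ and $u(x):=\phi(\sqrt N(x_n-H(x_1)))$. This is a competitor in (\ref{psi}) for $\nu=e_n$. On almost every vertical line,
\[
\int W(u)\,dx_n\le\frac2{\sqrt N}\max_{[-1,1]}W,\qquad\int|\nabla u|^2dx_n\le4\sqrt N.
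\]
If $t=x_1$ satisfies (\ref{invariance}), then $\nabla u(x+a_j)=\nabla u(x)$. Therefore
\[
T^{1-n}\int_{C_T}|\nabla u(x+a_j)-\nabla u(x)|^2dx\le\frac2N\cdot16\sqrt N,
\]
and by periodicity the same holds for $-a_j$. Translations are continuous in $L^2(C_T)$, and so
\[
\limsup_{r\to0}E_T(u)\le\frac{32+2\max_{[-1,1]}W}{\sqrt N}.
\]
We conclude by choosing first $N$ large and then $r$ small.
\end{proof}

\section{The rearrangement theorem}\label{sec:rearr}

In this section we replace an arbitrary transition by one that crosses a given level only once, without increasing its spectral mass above any frequency. Fix $c\in(-1,1)$ and set
\[
Y:=\{v\in X:\ (v(x)-c)\sgn x\ge0\text{ a.e.}\},\qquad
\tau_v(a):=\frac1{2\pi}\int_{\{|\xi|>a\}}|\hat v(\xi)|^2d\xi.
\]

\begin{theorem}[Rearrangement Theorem]\label{thm:rearr}
For every $v\in X$ there exists $v^\sharp\in Y$ with the following properties.
\begin{enumerate}
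\item[(i)] $\tau_{v^\sharp}(a)\le\tau_v(a)$ for every $a>0$.
\item[(ii)] $\int W(v^\sharp)\,dx\le\int W(v)\,dx$ for every continuous $W\ge0$ which is strictly convex on $(-\infty,c]$ and on $[c,+\infty)$.
\item[(iii)] Assume that, for one such $W$, the two integrals in (ii) are finite and equal. If $v$ is continuous and $v^\sharp\to\pm1$ at $\pm\infty$, then $v$ is a translate of $v^\sharp$.
\end{enumerate}
\end{theorem}

The function $v^\sharp$ will be the average of $v$ over the fibers of an inner function $\omega$ of the upper half-plane $\mathbb H$. The ingredients come from classical function theory. The invariance of Lebesgue measure under such maps goes back to Boole; see Letac \cite{Le} and Aaronson \cite{Aa}. Averaging over the fibers is Aleksandrov's operator \cite{Al}, and (i) is modeled on Rogosinski's inequality for the coefficients of subordinate functions \cite{Ro}. A related extremal property of intervals, for the concentration of band-limited functions, was recently proved by Abreu and Speckbacher \cite{AS}. For the basic facts on Poisson integrals and Hardy spaces we refer to \cite[Chapters I and II]{Ga}.

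\begin{lemma}\label{lem:inner}
Let $D\subset\R$ be a measurable set whose symmetric difference with $(0,+\infty)$ has finite measure. There is a holomorphic map $\omega:\mathbb H\to\mathbb H$, with $\omega(iy)/(iy)\to1$ as $y\to+\infty$, whose boundary values are real a.e.\ and satisfy:
\begin{enumerate}
\item[(a)] $\omega>0$ a.e.\ on $D$ and $\omega<0$ a.e.\ on $\R\setminus D$;
\item[(b)] $\omega:\R\to\R$ preserves Lebesgue measure;
\item[(c)] if $a>0$, $f\in L^2(\R)$, and $\hat f=0$ on $(-a,a)$, then $(f\circ\omega)^\wedge=0$ on $(-a,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the Poisson integral by $\mathcal P$. Let $q:=1_{(0,+\infty)}-1_D\in L^1(\R)$ and
\[
\Phi(z):=\log z+\int_\R\frac{q(t)}{t-z}\,dt,\qquad\omega:=e^\Phi.
\]
Then $\im\Phi=\pi\mathcal P[1_{\R\setminus D}]\in(0,\pi)$, so $\omega$ maps $\mathbb H$ into itself. The Cauchy integral of $q$ has finite nontangential limits a.e., which gives (a). It tends to $0$ along the imaginary axis, so $\omega(iy)/(iy)\to1$. By the Herglotz representation of the positive harmonic function $\im\omega$, it follows that
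\begin{equation}\label{julia}
\im\omega(z)\ge\im z\quad\text{in }\mathbb H.
\end{equation}

Let $0\le f\in C_c(\R)$. The bounded harmonic function $\mathcal P[f]\circ\omega$ has boundary values $f\circ\omega$, hence it equals $\mathcal P[f\circ\omega]$. Evaluating at $iy$ and multiplying by $\pi y$, we get
\[
\int_\R\frac{y^2}{t^2+y^2}f(\omega(t))\,dt=\int_\R\frac{y\im\omega(iy)}{|t-\omega(iy)|^2}f(t)\,dt.
\]
Letting $y\to+\infty$ gives $\int f\circ\omega=\int f$. This proves (b). In particular, $f\mapsto f\circ\omega$ is an isometry of $L^2(\R)$.

Let $\mathcal H^2$ be the Hardy space of $L^2$ functions with spectrum in $[0,+\infty)$. It is the closed span of the functions $1/(x-\zeta)$ with $\im\zeta<0$. Each function $1/(\omega-\zeta)$ is bounded and holomorphic in $\mathbb H$ and has boundary values in $L^2$, so it belongs to $\mathcal H^2$. Thus composition with $\omega$ maps $\mathcal H^2$ into itself.

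If $f$ has spectrum in $[a,+\infty)$, then $f=e^{iax}F$ with $F\in\mathcal H^2$, and
\[
f\circ\omega=e^{iax}\,e^{ia(\omega(x)-x)}\,(F\circ\omega).
\]
By (\ref{julia}) the middle factor is bounded and holomorphic in $\mathbb H$. Hence $f\circ\omega$ has spectrum in $[a,+\infty)$. Spectra in $(-\infty,-a]$ are treated by complex conjugation, and (c) follows.
\end{proof}

\begin{lemma}\label{lem:duality}
For $v\in X$ and $a>0$, the number $\tau_v(a)^{1/2}$ is the supremum of $|\int vf\,dx|$ over all $f\in L^1\cap L^2$ with $\|f\|_2\le1$ and $\hat f=0$ on $(-a,a)$.
\end{lemma}

\begin{proof}
Let $\theta$ be an even Schwartz function with $\hat\theta(0)=1$ and $\hat\theta$ supported in $(-a,a)$. For $f$ as in the statement we have $\int(\theta*v)f=\int v\,(\theta*f)=0$. We may therefore replace $v$ by $v-\theta*v$, which belongs to $L^2$ and has Fourier transform $\hat v$ on $\{|\xi|>a\}$. The claim follows from Plancherel's theorem, since $\hat f$ can be any function in $C_c^\infty(\{|\xi|>a\})$, up to normalization.
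\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rearr}]
By Chebyshev's inequality, Lemma \ref{lem:inner} applies to $D:=\{v>c\}$. Let $\mathcal Cf:=f\circ\omega$, and let $\mathcal C^*$ be its adjoint in $L^2(\R)$. By (a) we have $v-\sgn\circ\,\omega\in L^2(\R)$, and we define
\[
v^\sharp:=\sgn+\,\mathcal C^*(v-\sgn\circ\,\omega)\in X.
\]
By (b),
\begin{equation}\label{adjoint}
\int_\R v^\sharp f\,dx=\int_\R v\,(f\circ\omega)\,dx\quad\text{for every }f\in L^1\cap L^2.
\end{equation}
Property (i) follows from (\ref{adjoint}), (b), (c), and Lemma \ref{lem:duality}.

Let $I=(j,j+1)$ with $j\in\mathbb Z$. The set $\omega^{-1}(I)$ has measure $1$. By (b) and (\ref{adjoint}), on this set $v^\sharp\circ\omega$ is the conditional expectation of $v$ given $\omega$. By (a), on the same set $v$ takes values in $[c,+\infty)$ if $j\ge0$, and in $(-\infty,c]$ if $j<0$. Hence $v^\sharp\in Y$, and Jensen's inequality gives
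\[
\int_IW(v^\sharp)\,dx=\int_{\omega^{-1}(I)}W(v^\sharp\circ\omega)\,dx\le\int_{\omega^{-1}(I)}W(v)\,dx.
\]
Summing over $j$ we obtain (ii).

Under the assumptions of (iii), strict convexity forces $v=v^\sharp\circ\omega$ a.e. Fix $x_0\in\R$ and suppose that $v(x_0)\ne1$. Then $v$ stays away from $1$ on an interval $I_0$ around $x_0$. Since $v^\sharp\to1$ at $+\infty$, there is $M$ such that $\omega<M$ a.e.\ on $I_0$. The bounded harmonic function $\arg(\omega-M)$ has boundary values $\pi$ a.e.\ on $I_0$, and so it tends to $\pi$ at every point of $I_0$. By the reflection principle, $\log(\omega-M)$ extends holomorphically across $I_0$. Hence so does $\omega$, with real values on $I_0$.

If $v(x_0)=1$, the same argument applies with a lower bound for $\omega$. Thus the positive harmonic function $\im\omega$ vanishes continuously on all of $\R$, and so it is a multiple of $\im z$. By the normalization at infinity, $\omega(z)=z+b$ with $b\in\R$.
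\end{proof}

\section{Uniqueness of the optimal profile}\label{sec:uniq}

The rearrangement reduces the cell problem to the set $Y$, on which the energy is convex.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Condition (\ref{mu}) implies $\mu(0)=0$. By Fubini's theorem,
\begin{equation}\label{layer}
E^\mu(v)=\int_\R W(v)\,dx+\int_0^\infty\tau_v(a)\,d\mu(a)\quad\text{for }v\in X.
\end{equation}

Let $\chi:=\theta*\sgn$, with $\theta$ real and as in the proof of Lemma \ref{lem:duality}. It converges rapidly to $\pm1$, the potential $W$ is Lipschitz near $\pm1$ by convexity, and $\hat\chi$ has compact support with $|\hat\chi(\xi)|\le C/|\xi|$. Hence $E^\mu(\chi)<+\infty$. Moreover, if $E^\mu(v)<+\infty$, then $(v-\chi)^\wedge\in L^1(\R)$ by (\ref{mu}) and the Cauchy--Schwarz inequality. So every $v\in X$ with finite energy is continuous and tends to $\pm1$ at $\pm\infty$.

By (\ref{layer}) and Theorem \ref{thm:rearr}, $E^\mu(v^\sharp)\le E^\mu(v)$ for all $v\in X$. Therefore
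\[
\inf_XE^\mu=\inf_YE^\mu<+\infty.
\]
The set $Y$ is closed and convex in the affine Hilbert space $X$. On $Y$ the functional $E^\mu$ is strictly convex, and it is lower semicontinuous by Fatou's lemma. It is also coercive, because (\ref{W2}) and $|c|<1$ give $(v-\sgn)^2\le CW(v)$ for $v\in Y$. Hence it has exactly one minimizer $\bar v$ in $Y$, and $\bar v$ minimizes $E^\mu$ in $X$.

Let $v$ be any minimizer in $X$. Then $v^\sharp=\bar v$, and equality holds in Theorem \ref{thm:rearr}(ii). By part (iii) of that theorem, $v$ is a translate of $\bar v$. Lemma \ref{lem:slice} now identifies all the minimizers in $X_T$.

If $W$ is even, then $c=0$, since otherwise $W$ would be convex on two overlapping half-lines and hence on $\R$. In this case $-\bar v(-\,\cdot)$ is a minimizer in $Y$, and so $\bar v$ is odd.

Finally, let $W(s)=(|s|-1)^2$. For $v\in Y$ we have
\[
E^\mu(v)=\frac1{2\pi}\int_\R\Big(\Big|\hat v(\xi)-\frac2{i\xi}\Big|^2+\mu(|\xi|)|\hat v(\xi)|^2\Big)d\xi.
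\]
The integrand is smallest when $\hat v(\xi)=2/(i\xi(1+\mu(|\xi|)))$, and this choice gives the function and the value in (\ref{explicit}). That function is odd, and it is positive for $x>0$ because $1/(t(1+\mu(t)))$ is decreasing. It therefore belongs to $Y$ and coincides with $\bar v$.
\end{proof}

\begin{remark}
By Lemma \ref{lem:monotone}, Theorem \ref{thm:uniq} applies to (\ref{F}) for every admissible radial kernel when $n\ge3$. In particular, for $W(s)=(|s|-1)^2$ the surface energy density $\psi$ of \cite{DFL} is the second expression in (\ref{explicit}), with $\mu(t)=2t^2\int J(z)(1-\cos tz_1)\,dz$.
\end{remark}

\end{document}
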